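\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\A{\mathcal{A}}
\newcommand\K{\mathbb{K}}
\DeclareMathOperator{\Der}{Der}

\title{Koszul Relations and Freeness of $\psi$-graphical Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph whose vertices are weighted by finite subsets of a field determines a $\psi$-graphical arrangement.
Suyama and Tsujie characterized the freeness of these arrangements by elimination orderings and by forbidden induced subgraphs, and so proved the conjecture of Mu and Stanley that the free ones are supersolvable.
We give a short proof of their whole theorem over an arbitrary field.
Chordless cycles and both kinds of forbidden paths lead to the same type of syzygy module, and one identity among Koszul relations shows that this module is not projective.
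The elimination ordering comes from an induction in which the deleted vertex is recorded in the weights.
Only two facts are quoted: supersolvable arrangements are free, and so are localizations of free arrangements.
\end{abstract}

{\footnotesize {\it Keywords:}
Hyperplane arrangement, Free arrangement, Supersolvable arrangement, Chordal graph, Vertex-weighted graph, Syzygy}

{\footnotesize {\it 2020 MSC:} 52C35, 05C22, 13D02, 13N15}

\section{Introduction}\label{sec:intro}

Fix a field $\K$ and a vector space $V=\K^{\ell+1}$ with coordinates $z,x_1,\dots,x_\ell$.
By an \textbf{arrangement} we mean a finite set $\A$ of linear hyperplanes of $V$.
Take a simple graph $G$ on $V_G=\{1,\dots,\ell\}$ with edge set $E_G$, and give each vertex $i$ a finite set $\psi(i)\subseteq\K$, its \textbf{weight}.
Stanley's \textbf{$\psi$-graphical arrangement} $\A_{G,\psi}$ \cite{Stanley15} consists of the kernels of the following \textbf{defining forms}:
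\[
z,\qquad x_i-x_j\quad(\{i,j\}\in E_G),\qquad x_i-az\quad(i\in V_G,\ a\in\psi(i)).
\]

The intersections of members of $\A$, ordered by reverse inclusion, form a geometric lattice $L(\A)$, whose rank function we denote by $r$.
An element $X$ is \textbf{modular} if $r(X)+r(Y)=r(X\vee Y)+r(X\wedge Y)$ for all $Y\in L(\A)$, and $\A$ is \textbf{supersolvable} if some maximal chain of $L(\A)$ consists of modular elements \cite{Stanley72}.

Put $S\coloneqq\K[z,x_1,\dots,x_\ell]$, and let $\Der(S)$ be the free $S$-module with basis $\partial_z=\partial/\partial z$ and $\partial_i=\partial/\partial x_i$ $(1\le i\le\ell)$.
Choose a linear form $\alpha_H$ with kernel $H$ for each $H\in\A$.
The arrangement $\A$ is \textbf{free} if
\[
D(\A)\coloneqq\{\theta\in\Der(S)\mid \alpha_H\text{ divides }\theta(\alpha_H)\text{ for all }H\in\A\}
\]
is a free $S$-module.
This module always contains the Euler derivation $\theta_E\coloneqq z\partial_z+\sum_i x_i\partial_i$.

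A graph is \textbf{chordal} if it has no induced cycle of length four or more.
An ordering of $V_G$ is a \textbf{weighted elimination ordering} if, for every vertex $u$, the neighbors of $u$ that precede $u$ are pairwise adjacent and have weights containing $\psi(u)$.
A path $v_1\cdots v_k$ is \textbf{unimodal} if $\psi(v_1)\subseteq\dots\subseteq\psi(v_i)\supseteq\dots\supseteq\psi(v_k)$ for some $i$.

When all weights are empty, chordality, supersolvability and freeness are equivalent, by theorems of Stanley \cite{Stanley72} and Edelman and Reiner \cite{ER}.
For general weights, Mu and Stanley \cite{MS} showed that supersolvability amounts to the existence of a weighted elimination ordering, and conjectured that it follows from freeness.
The conjecture was settled by the following result, which is the subject of this paper.

\begin{theorem}[Suyama--Tsujie {\cite[Theorem 1.4]{ST}}]\label{thm:main}
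For every $\K$, $G$ and $\psi$ as above, these five conditions are equivalent:
\begin{enumerate}[(1)]
\item There is a weighted elimination ordering of $(G,\psi)$.
\item The arrangement $\A_{G,\psi}$ is supersolvable.
\item The arrangement $\A_{G,\psi}$ is free.
\item The graph $G$ is chordal, and no induced path $v_1\cdots v_k$ is of either of the types
\begin{enumerate}[(i)]
\item $k=2$, and $\psi(v_1)$, $\psi(v_2)$ are incomparable;
\item $k\ge3$, and $\psi(v_1)\supsetneq\psi(v_2)=\dots=\psi(v_{k-1})\subsetneq\psi(v_k)$.
\end{enumerate}
\item The graph $G$ is chordal, and all its induced paths are unimodal.
\end{enumerate}
\end{theorem}

The proof in \cite{ST} treats the three obstructions in (4) by three different methods.
Cycles are excluded by the unweighted theorem, and type (i) by the classification of free $N$-Ish arrangements \cite{AST}.
Type (ii) is excluded by an induction with Terao's restriction theorem, whose first step compares exponents obtained from an explicit basis.
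That proof also draws on the theorem of Mu and Stanley and on Dirac's theorem on simplicial vertices \cite{Dirac}.

We use none of these results.
We prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1)$, quoting only two textbook facts, which are also used in \cite{ST}.

\begin{theorem}[Jambu--Terao \cite{JT}, see {\cite[Theorem 4.58]{OT}}]\label{thm:JT}
Every supersolvable arrangement is free.
\end{theorem}

\begin{theorem}[Orlik--Terao {\cite[Theorem 4.37]{OT}}]\label{thm:local}
If $\A$ is free and $X$ is a subspace of $V$, then the \textbf{localization} $\A_X\coloneqq\{H\in\A\mid H\supseteq X\}$ is free.
\end{theorem}

The usual formulation has $X\in L(\A)$. It gives the one above when $X$ is replaced by the intersection of the members of $\A_X$.

Two observations make the proof short.
First, once the weights common to all vertices of a forbidden path are divided out, its derivations satisfy the same kind of congruences as those of a cycle.
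Hence one lemma excludes all three obstructions.
Second, deleting a vertex of maximal weight and adding a mark to the weights of its neighbors preserves (5).
Hence the ordering in (1) can be built from its first vertex, with no need to find a simplicial one.

Both observations have antecedents.
DiPasquale \cite{DiP} described the derivations of graphic multiarrangements as generalized splines and computed their projective dimension for cycles.
Alt{\i}nok and Sar{\i}o\u{g}lan \cite{AS} studied the freeness of splines on cycles through syzygies and projective dimension.
The ordering produced by our induction is a weighted version of maximal neighborhood search (see Corneil and Krueger \cite{CK}), which goes back to the searches of \cite{RTL,TY}.
Among later work on the theorem, Lutz \cite{Lutz}, building on \cite{MS,ST}, restated it as the chordality of a graph in which the elements of the weights are added as a clique.
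Liang, Wang and Zhou \cite{LWZ} showed that freeness forces chordality for all affine deformations of graphic arrangements, which generalizes the cycle obstruction.

Section \ref{sec:order} contains the graph theory, namely $(4)\Rightarrow(5)\Rightarrow(1)$.
Section \ref{sec:chain} gives the modular chain for $(1)\Rightarrow(2)$.
In Section \ref{sec:syzygy} we prove the lemma on syzygies, and in Section \ref{sec:proof} we deduce $(3)\Rightarrow(4)$ and Theorem \ref{thm:main}.
Section \ref{sec:multi} applies the same argument to multiarrangements.

\section{Elimination orderings of vertex-weighted graphs}\label{sec:order}

In this section, as in \cite[Section 2]{ST}, the weights lie in an arbitrary poset $P$.
The notions of Section \ref{sec:intro} and the conditions (1), (4), (5) are read with the order of $P$ in place of inclusion.

\begin{lemma}\label{lem:unimodal}
Condition \textup{(4)} implies condition \textup{(5)}.
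\end{lemma}

\begin{proof}
Consider an induced path.
Since type (i) is excluded, each of its steps raises, lowers or preserves the weight.
If a lowering step came before a raising step, then a closest such pair would span an induced path of type (ii).
So all raising steps precede all lowering steps, and the path is unimodal.
\end{proof}

\begin{theorem}\label{thm:order}
Condition \textup{(5)} implies condition \textup{(1)}.
\end{theorem}

\begin{proof}
We use induction on $|V_G|$, for all posets at once. The case $|V_G|\le 1$ is trivial.
Choose a vertex $v$ whose weight is maximal in $\psi(V_G)$.
By unimodality and maximality,
\begin{equation}\label{eq:decrease}
\text{$\psi$ is weakly decreasing along every induced path starting at $v$.}
\end{equation}
For $u\ne v$, put $\varepsilon(u)\coloneqq1$ if $u$ is adjacent to $v$, and $\varepsilon(u)\coloneqq0$ otherwise.
Give the chordal graph $G'\coloneqq G\setminus\{v\}$ the weights
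\[
\psi'(u)\coloneqq(\psi(u),\varepsilon(u))\in P\times\{0,1\},
\]
ordered componentwise.

We claim that every induced path $u_1\cdots u_k$ of $G'$ is unimodal for $\psi'$.
This is clear if $v$ has no neighbor on the path.
Otherwise let $u_s$ and $u_t$ be the first and the last such neighbor.
The paths $vu_su_{s-1}\cdots u_1$ and $vu_tu_{t+1}\cdots u_k$ are induced, so \eqref{eq:decrease} gives
\[
\psi'(u_1)\le\dots\le\psi'(u_s),\qquad \psi'(u_t)\ge\dots\ge\psi'(u_k).
\]
All of $u_s,\dots,u_t$ are adjacent to $v$, since a gap between two successive neighbors would close an induced cycle of length at least four through $v$.
Thus $\varepsilon$ is constant on $u_s\cdots u_t$, and this subpath is unimodal for $\psi'$ because it is so for $\psi$.
The claim follows.

By induction $(G',\psi')$ has a weighted elimination ordering. Place $v$ in front of it.
For $u\ne v$, the earlier neighbors $w\ne v$ of $u$ are pairwise adjacent and satisfy $\psi(w)\ge\psi(u)$ and $\varepsilon(w)\ge\varepsilon(u)$.
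If $v$ is also a neighbor of $u$, then the last inequality makes every such $w$ adjacent to $v$, and $\psi(v)\ge\psi(u)$ by \eqref{eq:decrease}.
Hence we have a weighted elimination ordering of $(G,\psi)$.
\end{proof}

\section{Construction of a modular chain}\label{sec:chain}

We return to weights that are finite subsets of $\K$.
The next proposition is known, and so is the chain in its proof.
We include a verification by linear algebra, in the spirit of \cite[Theorem 4.3]{BEZ}, which is valid over every field.

\begin{proposition}[Stanley \cite{Stanley15}, Mu--Stanley {\cite[Theorem 1]{MS}}]\label{prop:chain}
Condition \textup{(1)} implies condition \textup{(2)}.
\end{proposition}

\begin{proof}
Number the vertices so that $(1,\dots,\ell)$ is a weighted elimination ordering.
Taking annihilators identifies $L(\A_{G,\psi})$ with the lattice $L$ of subspaces of $V^*$ spanned by defining forms.
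In $L$, rank is dimension and join is sum.
Let $F_k$ be the span of $z,x_1,\dots,x_k$. We claim that
\begin{equation}\label{eq:flag}
W\cap F_k\in L\qquad(W\in L,\ 0\le k\le\ell).
\end{equation}

By descending induction, it suffices to show that $W\cap F_{k-1}\in L$ when $W\in L$ and $W\subseteq F_k$.
Such a $W$ is spanned by defining forms in $F_{k-1}$ and by forms $x_k-\gamma_1,\dots,x_k-\gamma_m$, where each $\gamma_s$ is either $x_i$ for an earlier neighbor $i$ of $k$, or $az$ with $a\in\psi(k)$.
So $W\cap F_{k-1}$ is spanned by the former forms and the differences $\gamma_s-\gamma_t$.
Each difference is a scalar multiple of a defining form, because the earlier neighbors of $k$ are pairwise adjacent and their weights contain $\psi(k)$.
This proves \eqref{eq:flag}.

Let $T$ be the largest element of $L$, and put $U_k\coloneqq T\cap F_k\in L$.
For $W\in L$, the subspace $W\cap U_k=W\cap F_k$ lies in $L$, so it is the meet of $W$ and $U_k$.
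The formula for the dimension of a sum now shows that $U_k$ is modular.
In the chain $0\subseteq U_0\subseteq\dots\subseteq U_\ell=T$ the dimension grows by at most one at each step, so its distinct members form a maximal chain.
\end{proof}

\section{A module of syzygies}\label{sec:syzygy}

Let $k\ge2$, and let $g=(g_0,\dots,g_k)$ be a tuple of nonzero homogeneous polynomials of positive degree in $S$.
With the convention $h_0=h_{k+1}=0$, define
\[
M(g)\coloneqq\{(h_1,\dots,h_k)\in S^k\mid g_i\text{ divides }h_i-h_{i+1}\text{ for }0\le i\le k\}.
\]
In the language of \cite{DiP,AS}, these are the splines on a cycle with edge labels $g_0,\dots,g_k$ that vanish at one vertex.
The next lemma is an instance of the inequality of Rees between grade and projective dimension \cite{Rees}, but it has an elementary proof.

\begin{lemma}\label{lem:key}
Suppose that $g_1$ is linear and that $g_0,g_2$ are coprime in the polynomial ring $S/(g_1)$.
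Then $M(g)$ is not projective, that is, it is not a direct summand of a free $S$-module.
\end{lemma}

\begin{proof}
Setting $s_i=(h_i-h_{i+1})/g_i$ identifies $M(g)$ with the syzygy module
\[
Z\coloneqq\{s\in S^{k+1}\mid s\cdot g=0\},\qquad\text{where }s\cdot g\coloneqq s_0g_0+\dots+s_kg_k.
\]
Let $e_0,\dots,e_k$ be the standard basis of $S^{k+1}$.
The Koszul relations $\kappa_{ij}\coloneqq g_je_i-g_ie_j$ belong to $Z$ and satisfy
\begin{equation}\label{eq:koszul}
g_2\kappa_{01}=g_1\kappa_{02}-g_0\kappa_{12}.
\end{equation}
Put $J\coloneqq(g_0,g_1)$.
The hypothesis implies that $g_1$ does not divide $g_0$ and that $g_2$ is a nonzerodivisor on $S/J$.

Assume that $Z$ is a direct summand of a free module.
Then $g_2$ is also a nonzerodivisor on $Z/JZ$, so \eqref{eq:koszul} gives $\kappa_{01}=g_1s-g_0t$ for some $s,t\in Z$.
Equivalently,
\[
g_1(e_0-s)=g_0(e_1-t).
\]
Since $g_1$ is prime and does not divide $g_0$, we have $e_1-t=g_1u$ with $u\in S^{k+1}$.
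Taking the product with $g$ gives $g_1=g_1(u\cdot g)$, and hence $u\cdot g=1$.
This is impossible, because every $g_i$ vanishes at the origin.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

One implication is still missing.

\begin{proposition}\label{prop:obstruction}
Condition \textup{(3)} implies condition \textup{(4)}.
\end{proposition}

\begin{proof}
Write $\A=\A_{G,\psi}$, and suppose that (4) fails.
We will choose a subspace $X$ and an integer $k$ such that
\[
N\coloneqq D(\A_X)\cap(S\partial_1+\dots+S\partial_k)
\]
is a direct summand of $D(\A_X)$ and is isomorphic to a module $M(g)$ as in Lemma \ref{lem:key}.
Then $\A_X$ is not free, and by Theorem \ref{thm:local} neither is $\A$.

\medskip
\noindent\emph{Case 1: $G$ has an induced cycle of length at least four.}
Call its vertices $1,\dots,k+1$ in cyclic order, where $k\ge3$, and take $X\coloneqq\{x_1=\dots=x_{k+1}\}$.
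The defining forms that vanish on $X$ are, up to sign,
\[
g_0\coloneqq x_{k+1}-x_1,\qquad g_i\coloneqq x_i-x_{i+1}\quad(1\le i\le k).
\]
Therefore $N\cong M(g)$ and
\[
D(\A_X)=N\oplus S\partial_z\oplus S(\partial_1+\dots+\partial_{k+1})\oplus\bigoplus_{j>k+1}S\partial_j.
\]
The forms $g_0,g_1,g_2$ are linearly independent because $k\ge3$, so Lemma \ref{lem:key} applies.

\medskip
\noindent\emph{Case 2: $G$ has an induced path of type \textup{(i)} or \textup{(ii)}.}
Call its vertices $1,\dots,k$ in order, and take $X\coloneqq\{z=x_1=\dots=x_k=0\}$.
The defining forms that vanish on $X$ are, up to sign,
\[
z,\qquad x_i-x_{i+1}\quad(1\le i<k),\qquad x_i-az\quad(1\le i\le k,\ a\in\psi(i)).
\]
For $\theta\in D(\A_X)$, the derivation $\theta-(\theta(z)/z)\theta_E$ kills $z$. Hence
\[
D(\A_X)=N\oplus S\theta_E\oplus\bigoplus_{j>k}S\partial_j.
\]

Put $C\coloneqq\psi(1)\cap\dots\cap\psi(k)$, $A\coloneqq\psi(1)\setminus C$ and $B\coloneqq\psi(k)\setminus C$.
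For both types, $A$ and $B$ are nonempty and $\psi(i)=C$ for $1<i<k$.
If $k=2$, then $A\cap B=\varnothing$.
For a finite set $Y\subseteq\K$, write $p_Y(x)\coloneqq\prod_{a\in Y}(x-az)$.

Every element of $N$ has the form $\theta=\sum_{i=1}^k p_C(x_i)h_i\partial_i$ with $h_i\in S$.
For such a $\theta$, the conditions imposed by the forms $x_i-az$ say exactly that $p_A(x_1)$ divides $h_1$ and $p_B(x_k)$ divides $h_k$.
Moreover,
\[
\theta(x_i-x_{i+1})\equiv p_C(x_i)(h_i-h_{i+1})\pmod{x_i-x_{i+1}},
\]
and the prime $x_i-x_{i+1}$ does not divide $p_C(x_i)$.
So the remaining conditions say that $x_i-x_{i+1}$ divides $h_i-h_{i+1}$ for $1\le i<k$.
Thus $N\cong M(g)$, where
\[
g\coloneqq\bigl(p_A(x_1),\ x_1-x_2,\ \dots,\ x_{k-1}-x_k,\ p_B(x_k)\bigr).
\]
Modulo $g_1=x_1-x_2$, the polynomial $g_2$ is $x_1-x_3$ if $k\ge3$, and $p_B(x_1)$ if $k=2$.
In either case it is coprime to $g_0=p_A(x_1)$, so Lemma \ref{lem:key} applies.
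\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The five implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1)$ are, in this order, Proposition \ref{prop:chain}, Theorem \ref{thm:JT}, Proposition \ref{prop:obstruction}, Lemma \ref{lem:unimodal} and Theorem \ref{thm:order}.
\end{proof}

\section{A necessary condition for the freeness of $\psi$-graphical multiarrangements}\label{sec:multi}

This section is not needed for Theorem \ref{thm:main}.
Let $\psi$ now take values in $\mathbb{Z}_{\ge0}$, and let $S=\K[x_1,\dots,x_\ell]$.
The \textbf{$\psi$-graphical multiarrangement} $\mathcal{M}_{G,\psi}$ has the hyperplanes $\{x_i=x_j\}$, $\{i,j\}\in E_G$, with multiplicity one, and the hyperplanes $\{x_i=0\}$ with multiplicity $\psi(i)$.
It is \textbf{free} if the derivations $\theta$ with
\[
\theta(x_i-x_j)\in(x_i-x_j)S\quad(\{i,j\}\in E_G),\qquad \theta(x_i)\in x_i^{\psi(i)}S\quad(i\in V_G)
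\]
form a free $S$-module.

The following implication is the harder half of \cite[Theorem 6.2]{ST}, where it is derived from Theorem \ref{thm:main} by means of a field extension and Yoshinaga's criterion \cite{Yoshinaga}.
Here we only need that Theorem \ref{thm:local} also holds for multiarrangements, each hyperplane of the localization keeping its multiplicity \cite[Proposition 1.7]{ANN}.

\begin{theorem}[Suyama--Tsujie \cite{ST}]
If $\mathcal{M}_{G,\psi}$ is free, then $(G,\psi)$ has a weighted elimination ordering.
\end{theorem}

\begin{proof}
By Section \ref{sec:order} it suffices to verify (4).
Type (i) cannot occur, since $\mathbb{Z}_{\ge0}$ is totally ordered.
For the other two obstructions we repeat the proof of Proposition \ref{prop:obstruction}, omitting $z$ and the summands $S\partial_z$ and $S\theta_E$.
Case 1 needs no other change.
In Case 2, put $c\coloneqq\psi(2)$ and use $x_i^{c}$ in place of $p_C(x_i)$.
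This gives $N\cong M(g)$ with
\[
g=\bigl(x_1^{\psi(1)-c},\ x_1-x_2,\ \dots,\ x_{k-1}-x_k,\ x_k^{\psi(k)-c}\bigr).
\]
Both exponents are positive and $k\ge3$, so Lemma \ref{lem:key}, whose proof is valid in any polynomial ring over $\K$, applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANN}
T.~Abe, K.~Nuida and Y.~Numata, \emph{Signed-eliminable graphs and free multiplicities on the braid arrangement}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 121--134.

\bibitem{AST}
T.~Abe, D.~Suyama and S.~Tsujie, \emph{The freeness of Ish arrangements}, J. Combin. Theory Ser. A \textbf{146} (2017), 169--183.

\bibitem{AS}
S.~Alt{\i}nok and S.~Sar{\i}o\u{g}lan, \emph{Multivariate generalized splines and syzygies on graphs}, arXiv:2102.11563.

\bibitem{BEZ}
A.~Bj\"orner, P.~H. Edelman and G.~M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

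\bibitem{CK}
D.~G. Corneil and R.~M. Krueger, \emph{A unified view of graph searching}, SIAM J. Discrete Math. \textbf{22} (2008), 1259--1276.

\bibitem{DiP}
M.~DiPasquale, \emph{Generalized splines and graphic arrangements}, J. Algebraic Combin. \textbf{45} (2017), 171--189.

\bibitem{Dirac}
G.~A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{ER}
P.~H. Edelman and V.~Reiner, \emph{Free hyperplane arrangements between $A_{n-1}$ and $B_n$}, Math. Z. \textbf{215} (1994), 347--365.

\bibitem{JT}
M.~Jambu and H.~Terao, \emph{Free arrangements of hyperplanes and supersolvable lattices}, Adv. Math. \textbf{52} (1984), 248--258.

\bibitem{LWZ}
W.~Liang, S.~Wang and Y.~Zhou, \emph{Nice partitions, supersolvability, and freeness in deformations of graphic arrangements}, arXiv:2609.39407.

\bibitem{Lutz}
B.~Lutz, \emph{Electrical networks and hyperplane arrangements}, Adv. in Appl. Math. \textbf{110} (2019), 375--402.

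\bibitem{MS}
L.~Mu and R.~P. Stanley, \emph{Supersolvability and freeness for $\psi$-graphical arrangements}, Discrete Comput. Geom. \textbf{53} (2015), 965--970.

\bibitem{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Grundlehren Math. Wiss. 300, Springer, Berlin, 1992.

\bibitem{Rees}
D.~Rees, \emph{The grade of an ideal or module}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 28--42.

\bibitem{RTL}
D.~J. Rose, R.~E. Tarjan and G.~S. Lueker, \emph{Algorithmic aspects of vertex elimination on graphs}, SIAM J. Comput. \textbf{5} (1976), 266--283.

\bibitem{Stanley72}
R.~P. Stanley, \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem{Stanley15}
R.~P. Stanley, \emph{Valid orderings of real hyperplane arrangements}, Discrete Comput. Geom. \textbf{53} (2015), 951--964.

\bibitem{ST}
D.~Suyama and S.~Tsujie, \emph{Vertex-weighted graphs and freeness of $\psi$-graphical arrangements}, Discrete Comput. Geom. \textbf{61} (2019), 185--197; arXiv:1511.04853.

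\bibitem{TY}
R.~E. Tarjan and M.~Yannakakis, \emph{Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs}, SIAM J. Comput. \textbf{13} (1984), 566--579.

\bibitem{Yoshinaga}
M.~Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. \textbf{157} (2004), 449--454.

\end{thebibliography}

\end{document}
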